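# Truthful Regression without a Common Prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analyst wants to fit a regression model to unverifiable responses, one from each member of a privacy-sensitive population. Earlier mechanisms for this task assume that the population shares a prior, and the private ones also assume that the analyst knows it. We remove both assumptions. Each individual may have her own prior, her own noise model and her own beliefs about everyone else, all unknown to the analyst. Under smoothness conditions, we give a jointly differentially private mechanism in which truthful reporting is an approximate equilibrium and the squared error is $O(1/n)$. At a somewhat slower rate, the total payment tends to zero. The mechanism uses randomness in the features to cancel the priors, and one randomized feature is enough. For Gaussian linear regression we determine exactly which designs allow this. When priors are independent of features, mean estimation is the only identifiable problem that does not.

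## 1 Introduction

A patient in a trial, or a respondent to a survey, holds a response that nobody else can check. If she values her privacy, she needs a reason to disclose it honestly. Cummings, Ioannidis and Ligett [CIL15] showed how to supply one for linear regression. Their analyst computes the posterior that a player's report would induce, and scores it against a private estimate built from other players' reports.

This requires the analyst to know the prior and the noise distribution, and requires every player to agree with him about both. But studies are often run precisely because people disagree about the answer, and the analyst rarely knows what each participant believes.

The assumption looks hard to remove. A payment can only make a player reveal her beliefs, and an optimistic belief may come from a favorable response or from an optimistic prior. With one response per player, the two explanations appear indistinguishable. For estimating a Gaussian mean they are indistinguishable, however large the population.

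We show that regression is different. A player with features $x_i$ learns about the parameter $\theta$ only through $x_i^\top\theta$. In directions orthogonal to $x_i$, the slope of her log-posterior is therefore the slope of her log-prior. If the direction of $x_i$ is random, each player serves as a control for the directions she learned nothing about. The analyst can then subtract the population's priors without learning any one of them.

### 1.1 Our Results

Our main mechanism (Algorithm 1) asks each player for her posterior. It knows neither the priors nor the likelihoods, and it verifies no response. The priors may all be biased in the same direction, and players may be wrong about one another's priors. The likelihoods may be linear, logistic or probit, and may differ across players.

The mechanism is jointly differentially private (Theorem 2) and can attain squared error $O(1/n)$ (Theorem 3). This rate is optimal even for honest, non-private data. Truthful reporting is an approximate equilibrium (Theorem 4). Every report that does as well as the truth is close to the truth, so accuracy survives when players switch to such reports (Theorem 5).

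Suppose that privacy costs have tail exponent $p>1$. Then the budget vanishes at squared error $n^{-\alpha}$ for every $\alpha<2p/(2p+1)$ (Corollary 1). The range stated in [CIL15], with a known common prior, is $\alpha<p/(2p+2)$. Our equilibrium slack is also polynomially smaller than the scale of the scoring rule, whereas the bound in [CIL15] exceeds that scale.

For Gaussian likelihoods we prove more.

- A report of $d$ numbers suffices, where $d$ is the dimension, and the priors need not be smooth (Theorem 7).
- If the analyst has $d$ verified observations of his own, truthful reporting exactly maximizes expected payment whatever the others do. Every profile of undominated strategies, and hence every equilibrium, can then be made $O(1/n)$-accurate (Theorem 8).
- Learning without a common prior is possible if and only if an explicit matrix, determined by the design, is nonsingular. Verifiable features cannot be dispensed with (Theorem 9).

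The results have limits. Without verified observations our equilibrium is approximate and uninformative equilibria exist, as in [CIL15]. The players' likelihoods must be positive on the parameter set. The actual noise may be bounded, but our model does not contain that of [CIL15]. We treat $d$ as fixed, and we do not claim that our budgets are optimal.

### 1.2 Related Work

Ghosh and Roth [GR11] began the study of buying private data. Ghosh et al. [GLRS14] handled unverifiable bits using peer prediction [MRZ05]. The regression mechanism of [CIL15] has been extended to generalized linear models [QLW22] and to sparse regression [ZMD+24]. These peer prediction mechanisms all compute payments from a known common prior. Kong et al. [KSTY20] elicit means and regressions without privacy, from players who share a Gaussian or flat prior. Strategyproof regression, in which players care about the fitted values, is a different problem [HPM+26].

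The Bayesian truth serum [Pre04] lets the designer be ignorant of the prior, but the players must share it. Multi-task mechanisms [DG13] collect several responses from each player. Two works that allow subjective priors are closest to ours in spirit. Witkowski and Parkes [WP12] elicit a player's belief before she sees her signal. Baillon and Xu [BX21] let her bet on an item she has seen against a comparable item she has not. We question each player once, after she has seen her response, and assume no symmetry in her prior.

In crowd aggregation, posteriors alone generally fail to identify the state [ABS20]. Known remedies use beliefs about other people's beliefs, which must come from a common prior [Lib21] or be nearly correct in aggregate [CMP21]. We do not elicit such beliefs.

Several of our tools are borrowed. Dividing a *known* prior out of a product of posteriors is the idea of the Bayesian committee machine [Tre00]. Scoring against a peer aggregate appears in [GLRS14, CIL15, WAUK17], and the two-group split is from [CIL15]. Our private sampler is the exponential mechanism [MT07] applied to a gradient norm [RA19]. The exponential loss of Section 6 resembles the interaction screening objective [VMLC16]. To our knowledge, the cancellation of unknown priors through the features is new, as are the mechanisms and the characterization built on it.

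## 2 Model and Preliminaries

### 2.1 A Regression Setting

Let $\Theta$ be the closed unit ball of $\mathbb R^d$, and let $\nu$ be its uniform probability measure. We take $d\ge2$, except in Theorem 9. The number of players $n$ is even.

Player $i$ has a *context* $s_i$, *features* $x_i$ with $\|x_i\|\le1$, and a *response* $y_i$. The analyst can verify $(s_i,x_i)$ but not $y_i$. The context lists verifiable attributes on which her opinions may depend, and it may be empty. She also has a privacy cost parameter $c_i\ge0$.

Her *prior* $f_i$ is a density with respect to $\nu$. It describes everything she believes about $\theta$ apart from what $y_i$ tells her. In her own statistical model, $y_i$ depends on $\theta$ through $x_i^\top\theta$. Her log-likelihood thus has the form $\ell_i(\theta)=\lambda_i(x_i^\top\theta)$. For a linear model with noise density $g_i$, for example, $\lambda_i(u)=\log g_i(y_i-u)$. Her log-posterior is
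$$\varphi_i(\theta)=\log f_i(\theta)+\lambda_i(x_i^\top\theta)+\text{const},\qquad \int e^{\varphi_i}\,d\nu=1. \tag{1}$$

Write $P_x$ for the orthogonal projection onto $x^\perp$, and let $[\varphi]_k=\max_{1\le j\le k}\sup_\Theta\|\nabla^j\varphi\|$. Fix an integer $k\ge2$ and constants $\rho,\gamma,K>0$ and $p>1$.

An *environment with parameter* $\theta^*\in\Theta$ draws the tuples $(s_i,x_i,f_i,\lambda_i,c_i)$ independently across players, not necessarily from the same law, subject to four assumptions.

**Assumption 1 (Random direction).** Given $s_i$, the vector $x_i$ is independent of $f_i$ and has a law known to the analyst. The matrix $N(s)=\mathbb E[P_{x_i}\mid s_i=s]$ satisfies $N(s)\succeq\rho I$ for every $s$.

**Assumption 2 (Informative responses).** The field $G_i(\theta)=\mathbb E\nabla\ell_i(\theta)$ satisfies $G_i(\theta^*)=0$ and $\langle G_i(\theta),\theta^*-\theta\rangle\ge\gamma\|\theta-\theta^*\|^2$ on $\Theta$.

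**Assumption 3 (Smoothness).** The functions $\log f_i$ and $\ell_i$ are $C^k$, and $K_i=[\log f_i]_k+[\ell_i]_k$ satisfies $\mathbb E\exp(K_i^2/K^2)\le2$.

**Assumption 4 (Costs).** $\Pr[c_i>\tau]\le\tau^{-p}$ for all $\tau>0$.

The design of [CIL15], uniform on the unit ball, satisfies Assumption 1 with $\rho=1-1/d$. So does a randomized trial. Let $s_i\in\mathbb R^{d-1}$ be a unit vector of covariates, and let $x_i=(s_i,\pm1)/\sqrt2$ with a fair random sign. The two possible feature vectors are orthogonal, so $\rho=1/2$. In this example priors may depend on the covariates in any way.

Assumption 2 holds for correctly specified logistic and probit models when $\mathbb E x_ix_i^\top$ is bounded below. Under the same condition, it holds for a linear model with independent mean-zero noise if each player uses a Gaussian likelihood with her own variance from a fixed compact subset of $(0,\infty)$.

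**Beliefs.** Player $i$ believes that $\theta$ has density $e^{\varphi_i}$. Given $\theta$, she believes that the other players come from some mixture of environments with parameter $\theta$. The mixture is arbitrary. It may depend on everything she knows, and need not agree with the truth or with anyone else's beliefs. Her *type* consists of her tuple and these beliefs.

Throughout, $C$ and asymptotic notation hide dependence on $d$ and on the constants in the assumptions. The notation $\tilde O$ also hides powers of $\log n$.

### 2.2 Differential Privacy

A mechanism receives each player's $(s_i,x_i)$ and message. It publishes an estimate $\hat\theta$ and pays $\pi_i$ confidentially to player $i$. It is *$\epsilon$-jointly differentially private* [DMNS06, KPRU14] if changing player $i$'s entire input changes the probability of any event concerning $(\hat\theta,\pi_{-i})$ by a factor of at most $e^\epsilon$. We always take $\epsilon\le1$.

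### 2.3 Player Utilities

A player's utility is her expected payment minus a privacy cost in $[0,c_i\epsilon^2]$. The quadratic bound follows [CCK+13, GLRS14, CIL15]. Within this interval, the cost may depend on her type and her message in any way, so lying may eliminate it. She may also opt out, in which case she is not paid.

### 2.4 Mechanism Properties

Fix a cost threshold $\tau\ge1$ and put $L=K\sqrt{2\log(2n)}$. Call player $i$ *regular* if $c_i\le\tau$ and $K_i\le L$. By Markov's inequality, $\Pr[K_i>L]\le n^{-2}$. A player is therefore irregular with probability at most $\tau^{-p}+n^{-2}$.

In a *threshold profile*, regular players report truthfully and the others behave arbitrarily. As in [CIL15], the profile is an *$\eta$-equilibrium* if no regular player can gain more than $\eta$ by deviating. Each player computes her gain under her own beliefs. A *better reply* is an action that gives her at least the utility of truthful reporting, against some threshold profile.

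The *error* of a mechanism is $\mathbb E\|\hat\theta-\theta^*\|^2$ in the true environment. Its *budget* is the largest possible total payment.

## 3 Removing the Priors without Privacy Constraints

Suppose for now that the analyst knows the posteriors. He would like the average gradient of the log-likelihoods, whose expectation vanishes only at $\theta^*$. What he has is the gradient of (1), which also contains the priors. Define
$$W_i=I-N(s_i)^{-1}P_{x_i},\qquad \|W_i\|\le w:=1+1/\rho. \tag{2}$$
This matrix depends only on verifiable quantities.

**Lemma 1 (Cancellation).** *In every environment, $\mathbb E[W_i\nabla\varphi_i(\theta)]=G_i(\theta)$ for all $\theta\in\Theta$.*

*Proof.* Since $P_{x_i}x_i=0$, we have $W_ix_i=x_i$. The vector $\nabla\ell_i(\theta)$ is a multiple of $x_i$, so
$$W_i\nabla\varphi_i(\theta)=W_i\nabla\log f_i(\theta)+\nabla\ell_i(\theta).$$
By Assumption 1, $\mathbb E[W_i\mid s_i,f_i]=I-N(s_i)^{-1}N(s_i)=0$. The first term therefore has mean zero. ∎

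So $W_i$ preserves each likelihood exactly and removes each prior in expectation, although the analyst knows neither.

The lemma also explains the incentives. It holds for *every* environment. Whatever a player thinks of the other players' priors, she expects an estimate built from their corrected posteriors to be close to $\theta$. Scoring her against that estimate is nearly the same as scoring her against $\theta$ itself.

## 4 Truthful Regression with Privacy Constraints

Privacy requires that each report have bounded influence, so we restrict messages to
$$\Phi=\Big\{\varphi\in C^k(\Theta):\ \int e^\varphi\,d\nu=1,\ \ [\varphi]_k\le L\Big\}.$$
A regular player's log-posterior $\varphi_i$ lies in $\Phi$, and it is her truthful report. Every $\varphi\in\Phi$ vanishes somewhere and is $L$-Lipschitz, so $|\varphi|\le2L$.

### 4.1 Private Regression Mechanism

> **Algorithm 1** (parameters $\epsilon,\tau,b$)
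>
> 1. Split the players into fixed halves $S_0$ and $S_1$.
> 2. Collect $(s_i,x_i)$ and a message $\hat\varphi_i\in\Phi$ from each player. Use $\hat\varphi_i=0$ for a player who opts out.
> 3. For $j=0,1$, let $F_j(\theta)=\frac2n\sum_{i\in S_j}W_i\nabla\hat\varphi_i(\theta)$.
> 4. For $j=0,1$, independently draw $\hat\theta_j\in\Theta$ with density proportional to $\exp(-\beta\|F_j(\theta)\|)$, where $\beta=\epsilon n/(8wL)$.
> 5. Publish $\hat\theta=(\hat\theta_0+\hat\theta_1)/2$.
> 6. Pay each participating $i\in S_j$ the amount $\pi_i=\tau\epsilon^2+b\big(3L+\hat\varphi_i(\hat\theta_{1-j})\big)$.

**Theorem 1 (Main result, informal).** *Without knowing any prior or likelihood, the analyst can set the parameters of Algorithm 1 so that it is $o(1)$-jointly differentially private and has error $O(1/n)$. For all but a vanishing fraction of players, participation is rational and truthful reporting is optimal up to a vanishing fraction of the stakes. If he accepts error $O(n^{-\alpha})$ with $\alpha<2p/(2p+1)$, the budget is also $o(1)$.*

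## 5 Analysis of Algorithm 1

The proofs for this section are in Appendix A. For a sufficiently large constant $C_0$, define
$$r^2=C_0\left(\frac1n+\frac{\log^2n}{\tau^{2p}}+\frac{\log^3n}{(n\epsilon)^2}\right). \tag{3}$$

**Theorem 2 (Privacy).** *Algorithm 1 is $\epsilon$-jointly differentially private on all inputs.*

**Proof idea.** One player has little influence on $F_j$, and each payment depends only on its recipient's message and the private estimates.

**Theorem 3 (Accuracy).** *In every environment and every threshold profile, each of $\hat\theta_0$, $\hat\theta_1$ and $\hat\theta$ has error at most $r^2$.*

**Proof idea.** By Lemma 1, $F_j$ is uniformly close to a field whose norm grows linearly with the distance from $\theta^*$. The three terms of (3) come from sampling, irregular players and privacy.

**Theorem 4 (Truthfulness).** *For all beliefs allowed in Section 2.1, every threshold profile is an $\eta$-equilibrium with $\eta=2bLr+\tau\epsilon^2$.*

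**Proof idea.** We apply Theorem 3 inside the player's own beliefs. The logarithmic score is proper, and replacing $\theta$ by $\hat\theta_{1-j}$ changes it little.

An approximate equilibrium would mean little if very different reports did equally well. The next theorem excludes this. Let $m=(2k+d)/(k-1)$, which decreases to $2$ as $k$ grows.

**Theorem 5 (Stability).** *There is $\Lambda=n^{o(1)}$ such that every better reply of a regular player is a message $\hat\varphi$ with*
$$\sup_\Theta\|\nabla\hat\varphi-\nabla\varphi_i\|\le\Delta^*:=\max\Big\{(2\Lambda r)^{1/(m-1)},\ (2\Lambda\tau\epsilon^2/b)^{1/m}\Big\}.$$
*If all regular players send arbitrary better replies, the error is at most $C(r^2+\Delta^{*2})$.*

**Proof idea.** A misreport costs its Kullback–Leibler divergence from the truth. For smooth densities, this divergence controls the gradient of the log-ratio.

**Theorem 6 (Individual rationality and budget).** *All payments to participants are positive. A regular player who participates has utility at least $bL$, whatever the others do. The budget is at most $n(\tau\epsilon^2+5bL)$.*

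### 5.1 Formal Statement of Main Result

**Corollary 1.** *Fix $a\in(0,1/2]$ and $\delta>0$. Set*
$$\epsilon=n^{a-1}\log^{3/2}n,\qquad\tau=(n^a\log n)^{1/p},\qquad b=n^\delta\tau\epsilon^2 .$$
*For all large $n$, in every environment and for all allowed beliefs:*

1. *Algorithm 1 is $\tilde O(n^{a-1})$-jointly differentially private.*
2. *Each player is regular with probability $1-O(n^{-a})$, and regular players strictly prefer to participate.*
3. *Every threshold profile is an $\eta$-equilibrium with $\eta/b=\tilde O(n^{-a}+n^{-\delta})$, and has error $O(n^{-2a})$.*
4. *Under arbitrary better replies, the error is at most $n^{o(1)}\big(n^{-2a/(m-1)}+n^{-2\delta/m}\big)$.*
5. *The budget is $\tilde O\big(n^{a(2+1/p)-1+\delta}\big)$.*

*Proof.* These choices give $r=O(n^{-a})$. Substitute into Theorems 2–6. ∎

Taking $a=1/2$ gives error $O(1/n)$, and the payment per player vanishes if $\delta$ is small. For $a<p/(2p+1)$ and small $\delta$, the whole budget vanishes. At the larger budget given by $\delta=2a$, the exponent in item 4 approaches that in item 3 as $k$ grows.

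## 6 Gaussian Linear Regression

We now let every player use the likelihood $\lambda_i(u)=-(y_i-u)^2/2$. Any other known variance changes only the constants. The proofs of Theorems 7–9 are in Appendix B.

### 6.1 Short Reports and Dominant Strategies

In this subsection a prior $f_i$ may be any probability measure on $\Theta$. We replace Assumption 3 by the following.

**Assumption 3′.** For a constant $\kappa>0$ and every unit vector $u$, we have $\int(u^\top\theta)_+\,df_i\ge\kappa$. The variable $K_i=|y_i|+1+1/\kappa$ satisfies $\mathbb E\exp(K_i^2/K^2)\le2$.

The first condition says that no player is sure of the sign of any effect. Her prior may have finite support, and that support may exclude $\theta^*$.

A message is now a vector $h\in\mathbb R^d$, evaluated by the loss
$$Q_i(h,\theta)=\exp\big(\tfrac12(x_i^\top\theta)^2-h^\top\theta\big).$$
Let $R_i(h)$ be the expectation of $Q_i(h,\theta)$ under player $i$'s posterior.

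**Lemma 2.** *The function $R_i$ has a unique minimizer $h_i=y_ix_i-t_i$, where $t_i$ depends only on $f_i$ and $\|t_i\|\le1/\kappa$. Moreover, $R_i(h_i)\le\sqrt e$, and with $\mu=\kappa^2e^{-1/\kappa}/2$,*
$$R_i(h)-R_i(h_i)\ge\mu\,e^{-|y_i|}\,\|h-h_i\|^2\qquad\text{for all }h.$$

*Proof.* Let $M(t)=\int e^{t^\top\theta}df_i$ and $Z=\int\exp\big(y_ix_i^\top\theta-\frac12(x_i^\top\theta)^2\big)df_i$. The quadratic term of the loss cancels that of the likelihood, so
$$R_i(h)=M(y_ix_i-h)/Z.$$
We have $M(0)=1$ and $M(t)\ge\int(t^\top\theta)_+df_i\ge\kappa\|t\|$. Hence $M$ has a minimizer $t_i$ with $\|t_i\|\le1/\kappa$.

Now use $\nabla M(t_i)=0$, the inequality $e^u-1-u\ge u_+^2/2$, and Jensen's inequality:
$$M(t_i+v)-M(t_i)=\int e^{t_i^\top\theta}\big(e^{v^\top\theta}-1-v^\top\theta\big)\,df_i\ge\mu\|v\|^2 .$$
The remaining claims follow from $e^{-1/2}M(t_i)\le e^{-1/2}M(y_ix_i)\le Z\le e^{|y_i|}$. ∎

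We call $h_i$ the truthful report. It is the player's sufficient statistic $y_ix_i$, shifted by an offset that Lemma 1 will remove.

Given a message $\hat h_i$, the analyst projects it onto the ball of radius $L-1$, obtaining $\bar h_i$. He runs steps 3–5 of Algorithm 1 with
$$\hat\varphi_i(\theta)=\bar h_i^\top\theta-\tfrac12(x_i^\top\theta)^2 .$$
Theorems 2 and 3 continue to hold under either of the following payment rules.

**Theorem 7 (No verification).** *Restrict messages to $\|\hat h_i\|\le L-1$, and pay $i\in S_j$ the amount $\tau\epsilon^2+b\big(2e^L-Q_i(\hat h_i,\hat\theta_{1-j})\big)$. Then:*

1. *Payments are positive, regular players strictly prefer to participate, and the budget is at most $n(\tau\epsilon^2+n^{o(1)}b)$.*
2. *Every threshold profile is an $(n^{o(1)}br^2+\tau\epsilon^2)$-equilibrium.*
3. *Under arbitrary better replies, the error is at most $n^{o(1)}(r^2+\tau\epsilon^2/b)$.*

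Next suppose that the analyst holds $d$ verified observations, with linearly independent features and standard Gaussian noise. By adding noise to their least-squares fit, he obtains $T\sim\mathcal N(\theta,\sigma^2I)$ for some known $\sigma$. He keeps $T$ secret, and the players accept this description of it. The accuracy of $T$ does not improve with $n$. With $\xi\sim\mathcal N(0,1)$, define
$$\hat Q_i(h,T)=\mathbb E_\xi\exp\Big((\xi x_i-h)^\top T-\tfrac{\sigma^2}2\|\xi x_i-h\|^2\Big).$$

**Theorem 8 (Dominant strategies).** *Allow all messages in $\mathbb R^d$, and pay $b\big(3-\hat Q_i(\hat h_i,T)\big)$. Whatever the others do, $h_i$ is the unique message maximizing player $i$'s expected payment.*

*Fix $a\in(0,1/2]$, and set $\epsilon=n^{a-1}\log^{3/2}n$ and $b=n^{2a}\epsilon^2$. Then every profile in which no player takes a strictly dominated action has error $O(n^{-2a})$. The budget is at most $3nb=\tilde O(n^{4a-1})$.*

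Under this rule a realized payment can be negative, although the expected payment for the truthful report is positive.

### 6.2 When the Common Prior Can Be Dropped

Call a profile *belief-based* if the law of a player's message depends only on her verifiable attributes, her cost parameter, and her joint belief about $\theta$ and the other players' types. Truthful reporting in our mechanisms is belief-based.

Some such restriction is needed for a lower bound, since flat payments make honesty weakly optimal for players without privacy costs. Two such players who agree in the respects just listed rank all messages identically. If a profile has them act differently, it relies on how they break exact ties.

Let $d\ge1$ and $y_i=x_i^\top\theta^*+z_i$, where $z_i\sim\mathcal N(0,1)$ is independent of $(s_i,x_i,f_i)$. Let the pairs $(s_i,x_i)$ be i.i.d. with a known law. Keep $x_i$ independent of $f_i$ given $s_i$, but drop the condition on $N(s)$. Define
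$$A_i=x_ix_i^\top-\mathbb E[x_ix_i^\top\mid s_i],\qquad V=\mathbb E[A_i^2].$$

**Theorem 9 (Characterization).**

1. *If $V$ is nonsingular, Theorems 2–8 hold in this model with $A_i$ in place of $W_i$.*
2. *If $V$ is singular, then for every $n$, every mechanism and every belief-based profile, some environment has error at least $1/4$. This holds with zero privacy costs, no privacy requirement and an unlimited budget.*
3. *If the analyst cannot verify the features, the conclusion of part 2 holds even for empty contexts and features uniform on the unit ball.*

*If contexts are empty and $\mathbb Ex_ix_i^\top\succ0$, then $V$ is singular if and only if $d=1$ and $|x_i|$ is almost surely constant.*

That last case is mean estimation. At the other extreme, if priors may depend on all the features, then $s_i=x_i$ and $V=0$. Some randomness in the features, independent of the priors, is therefore necessary.

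## A Proofs from Section 5

### A.1 Proof of Theorem 2 (Privacy)

Change the input of one player $i\in S_j$. The field $F_{1-j}$ is unchanged, and $\|F_j(\theta)\|$ changes by at most $4wL/n$ at every $\theta$. The unnormalized density of $\hat\theta_j$ and its normalizing constant therefore each change by a factor of at most $e^{\epsilon/2}$. So the pair $(\hat\theta_0,\hat\theta_1)$ is $\epsilon$-differentially private.

The output $(\hat\theta,\pi_{-i})$ is a function of this pair and of the other players' inputs. The theorem follows by post-processing, as in the billboard lemma of [HHR+14]. ∎

### A.2 Proof of Theorem 3 (Accuracy)

We first prove a general lemma, which is also used in Appendix B.

**Lemma 3.** *Let $(W_i,\varphi_i,K_i)$, $i\in S_j$, be independent, with $\|W_i\|\le w$, $[\varphi_i]_2\le K_i$ and $\mathbb EK_i^2\le K^2$. Suppose that*
$$G(\theta)=\frac2n\sum_{i\in S_j}\mathbb E[W_i\nabla\varphi_i(\theta)]$$
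*satisfies $G(\theta^*)=0$ and $\|G(\theta)\|\ge\gamma\|\theta-\theta^*\|$ on $\Theta$. Let the $\hat\varphi_i$ be random functions, with arbitrary dependence, such that $[\hat\varphi_i]_2\le L$. Put $e_i=\sup_\Theta\|\nabla\hat\varphi_i-\nabla\varphi_i\|$ and $\bar e=\frac2n\sum_{i\in S_j}e_i$. Then*
$$\mathbb E\|\hat\theta_j-\theta^*\|^2\le C\left(\frac1n+\frac{\log^3n}{(n\epsilon)^2}+\mathbb E\bar e^2\right).$$

*Proof.* Let $\zeta_0=\sup_\Theta\big\|\frac2n\sum_iW_i\nabla\varphi_i-G\big\|$. We first show that $\mathbb E\zeta_0^2\le C/n$.

Fix a coordinate, and let $g_i$ be that coordinate of $W_i\nabla\varphi_i$. It is bounded by $wK_i$ and is $wK_i$-Lipschitz. By symmetrization, this coordinate contributes at most $4\,\mathbb E\sup_\theta X_\theta^2$, where $X_\theta=\frac2n\sum_i\omega_ig_i(\theta)$ and the $\omega_i$ are independent random signs.

Condition on the $g_i$ and $K_i$, and put $B=\frac{2w}n(\sum_iK_i^2)^{1/2}$. Then $\mathbb EX_0^2\le B^2$, and the increments $X_\theta-X_{\theta'}$ are sub-Gaussian at scale $B\|\theta-\theta'\|$. For such a process on the unit ball, Dudley's inequality [Ver18, Theorem 8.1.6] gives $\mathbb E\sup_\theta|X_\theta-X_0|^2\le CdB^2$. Since $\mathbb EB^2\le2w^2K^2/n$, summing over coordinates proves the claim.

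Now condition on all inputs, and let $\zeta=\zeta_0+w\bar e$. Then $\sup_\Theta\|F_j-G\|\le\zeta$, so
$$\|F_j(\theta^*)\|\le\zeta,\qquad\|F_j(\theta)\|\ge\gamma\|\theta-\theta^*\|-\zeta .$$
The points of $\Theta$ within $1/n$ of $\theta^*$ include a ball of radius $1/(2n)$. Since $F_j$ is $wL$-Lipschitz, on that ball we have $\beta\|F_j\|\le\beta\zeta+\epsilon/8$. Hence
$$\int e^{-\beta\|F_j\|}\,d\nu\ge(2n)^{-d}e^{-\beta\zeta-1}.$$
It follows that, for every $u\ge0$,
$$\Pr\big[\gamma\|\hat\theta_j-\theta^*\|\ge2\zeta+u/\beta\big]\le e\,(2n)^de^{-u}.$$
Integrating this tail bounds the conditional error by $C(\zeta^2+\beta^{-2}\log^2n)$. Take expectations, and use $\beta^{-2}\le C(\log n)/(n\epsilon)^2$. ∎

We now prove the theorem. The hypotheses of Lemma 3 hold by Lemma 1 and Assumptions 2 and 3. In a threshold profile, $e_i=0$ for regular players and $e_i\le K_i+L$ for the others. Thus
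$$e_i\le Y_i:=2L\,\mathbf 1\{c_i>\tau\}+2K_i\,\mathbf 1\{K_i>L\}.$$
The $Y_i$ are independent, however the irregular players behave. Assumption 4 and the Cauchy–Schwarz inequality give
$$\mathbb EY_i\le2L\tau^{-p}+2K/n,\qquad\mathbb EY_i^2\le8L^2\tau^{-p}+8K^2.$$
Their average $\bar Y$ over $S_j$ therefore satisfies
$$\mathbb E\bar Y^2\le C\Big(L^2\tau^{-2p}+\frac{L^2\tau^{-p}}n+\frac1n\Big)\le C\Big(\tau^{-2p}\log^2n+\frac1n\Big). \tag{4}$$
The last step uses $2L^2\tau^{-p}/n\le L^4\tau^{-2p}+n^{-2}$. Lemma 3 now bounds the error of each $\hat\theta_j$ by $r^2$. The bound for $\hat\theta$ follows by convexity. ∎

### A.3 Proof of Theorem 6 (Individual Rationality and Budget)

Since $|\hat\varphi_i|\le2L$, every payment to a participant lies in $[\tau\epsilon^2+bL,\ \tau\epsilon^2+5bL]$. A regular player's privacy cost is at most $\tau\epsilon^2$. All three claims follow. ∎

### A.4 Proof of Theorem 4 (Truthfulness)

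Let $i\in S_j$ be regular. Opting out gives her utility at most zero, so by Theorem 6 it is strictly worse than participating. Consider a message $\hat\varphi\in\Phi$. Put $D=\varphi_i-\hat\varphi$ and $\Delta=\sup_\Theta\|\nabla D\|\le2L$.

All expectations below are under her beliefs. Her message does not affect $\hat\theta_{1-j}$. Given $\theta$, she believes that $S_{1-j}$ is drawn from a mixture of environments with parameter $\theta$. Theorem 3 applies to each of them, so $\mathbb E\|\hat\theta_{1-j}-\theta\|\le r$.

She also believes that $\theta$ has density $e^{\varphi_i}$. Hence $\mathbb ED(\theta)=\mathrm{KL}$, the Kullback–Leibler divergence $\int e^{\varphi_i}(\varphi_i-\hat\varphi)\,d\nu$. Because $D$ is $\Delta$-Lipschitz,
$$u_i(\varphi_i)-u_i(\hat\varphi)\ \ge\ b\,\mathbb ED(\hat\theta_{1-j})-\tau\epsilon^2\ \ge\ b(\mathrm{KL}-r\Delta)-\tau\epsilon^2, \tag{5}$$
where $u_i$ is her utility. The theorem follows from $\mathrm{KL}\ge0$ and $\Delta\le2L$. ∎

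### A.5 Proof of Theorem 5 (Stability)

We use a standard interpolation argument, included for completeness.

**Lemma 4.** *In the notation of Section A.4, $\Delta^m\le\Lambda\cdot\mathrm{KL}$, where $\Lambda=CL^{m-2}e^{2L}=n^{o(1)}$.*

*Proof.* Write $\|D\|_2$ for the norm in $L^2(\nu)$, and assume $D\neq0$. The Kullback–Leibler divergence dominates the squared Hellinger distance, and both log-densities are at least $-2L$. Hence
$$\mathrm{KL}\ge\int\big(e^{\varphi_i/2}-e^{\hat\varphi/2}\big)^2d\nu\ge\tfrac14e^{-2L}\|D\|_2^2 .$$

Fix $\theta_0\in\Theta$ and $t\in(0,1]$. The closed ball $U$ with center $(1-t/2)\theta_0$ and radius $t/2$ lies in $\Theta$ and contains $\theta_0$. Let $q$ be the Taylor polynomial of $D$ at $\theta_0$ of degree $k-1$. Then $|D-q|\le CLt^k$ on $U$.

All norms on polynomials of degree less than $k$ are equivalent. Rescaling $U$ to the unit ball therefore gives
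$$\|\nabla D(\theta_0)\|=\|\nabla q(\theta_0)\|\le Ct^{-1-d/2}\|q\|_{L^2(U)}\le C\big(t^{-1-d/2}\|D\|_2+Lt^{k-1}\big).$$
Choose $t=(\|D\|_2/4L)^{2/(2k+d)}$, which is at most $1$ because $|D|\le4L$. This yields $\Delta\le CL^{1-2/m}\|D\|_2^{2/m}$. Raise this to the power $m$ and apply the first display. Finally, $\Lambda=n^{o(1)}$ because $L=O(\sqrt{\log n})$. ∎

For a better reply, the left side of (5) is at most zero. Lemma 4 then gives
$$\Delta^m/\Lambda\le r\Delta+\tau\epsilon^2/b.$$
One of the two terms on the right is at least $\Delta^m/(2\Lambda)$, so $\Delta\le\Delta^*$.

If all regular players send better replies, then $e_i\le\Delta^*+Y_i$ for every $i$. Lemma 3 and (4) bound the error by $C(r^2+\Delta^{*2})$. ∎

## B Proofs from Section 6

For Theorems 7 and 8, we apply Lemma 3 to the functions
$$\varphi_i(\theta)=h_i^\top\theta-\tfrac12(x_i^\top\theta)^2=-t_i^\top\theta+\ell_i(\theta)+\text{const}.$$
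Since $t_i$ depends only on $f_i$, the proof of Lemma 1 applies with $-t_i$ in place of $\nabla\log f_i$. We also have $[\varphi_i]_2\le K_i$ and $[\hat\varphi_i]_2\le L$.

A regular player has $\|h_i\|\le L-1$. Projection is nonexpansive, so $e_i\le\|\hat h_i-h_i\|$ whenever she participates. The proofs of Theorems 2 and 3 now carry over. For privacy, note that $T$ does not depend on the players' inputs.

### B.1 Proof of Theorem 7 (No Verification)

For $\|h\|\le L-1$ and $\theta\in\Theta$, we have $0<Q_i\le e^L=n^{o(1)}$. This proves item 1.

On the same set, the mixed derivative
$$\nabla_h\nabla_\theta Q_i=-\big(I+(x_ix_i^\top\theta-h)\theta^\top\big)Q_i$$
has norm at most $2Le^L$. Consider a regular player $i$ and a message $\hat h$, and let $v=\hat h-h_i$. The function $\theta\mapsto Q_i(\hat h,\theta)-Q_i(h_i,\theta)$ is then $2Le^L\|v\|$-Lipschitz. Arguing as for (5), and using Lemma 2,
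$$u_i(h_i)-u_i(\hat h)\ge b\big(\mu e^{-L}\|v\|^2-2Le^Lr\|v\|\big)-\tau\epsilon^2 .$$
Minimizing the right side over $\|v\|$ proves item 2.

For a better reply the left side is at most zero, which forces $\|v\|\le n^{o(1)}\big(r+\sqrt{\tau\epsilon^2/b}\big)$. Lemma 3 and (4) give item 3. ∎

### B.2 Proof of Theorem 8 (Dominant Strategies)

By Tonelli's theorem and two uses of the Gaussian moment generating function,
$$\mathbb E[\hat Q_i(h,T)\mid\theta]=\mathbb E_\xi\exp\big((\xi x_i-h)^\top\theta\big)=Q_i(h,\theta).$$
Player $i$'s expected payment is therefore exactly $b(3-R_i(h))$, whatever the others do. By Lemma 2, its unique maximizer is $h_i$.

Set $\tau=b/\epsilon^2=n^{2a}$. If $c_i\le\tau$, the truthful report gives utility at least $(3-\sqrt e-1)b>0$. Opting out is then strictly dominated. A message $h$ is strictly dominated by $h_i$ whenever
$$b\mu e^{-|y_i|}\|h-h_i\|^2>c_i\epsilon^2.$$
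So in any profile of undominated actions,
$$e_i\le\big(c_ie^{|y_i|}/(\mu\tau)\big)^{1/2}+Y_i .$$

Assumption 4 bounds a moment of $c_i$ of order greater than one. Assumption 3′ bounds every moment of $e^{|y_i|}$. Hölder's inequality thus gives $\mathbb E[c_ie^{|y_i|}]\le C$. Combining this with (4), we get $\mathbb E\bar e^2\le C(1/\tau+r^2)=O(n^{-2a})$. Lemma 3 gives the error bound.

Finally, $\hat Q_i\ge0$, so no payment exceeds $3b$. ∎

### B.3 Proof of Theorem 9 (Characterization)

**Part 1.** We have $\|A_i\|\le1$ and $\mathbb E[A_i\mid s_i,f_i]=0$. The prior term thus cancels as in Lemma 1, leaving
$$\mathbb E[A_i\nabla\varphi_i(\theta)]=\mathbb E[A_ix_ix_i^\top](\theta^*-\theta)=V(\theta^*-\theta).$$
Lemma 3 applies with $w=1$ and $\gamma=\lambda_{\min}(V)$. No other step uses the form of $W_i$ or the condition $d\ge2$.

**Parts 2 and 3.** In each case we construct two environments, with parameters $0$ and a unit vector $v$. All costs are zero.

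In both environments, every player believes the following about the others, given $\theta$: they have uniform priors, their data follow the linear model with parameter $\theta$, and they hold beliefs of this same form. A player's belief about $\theta$ and the others' types is then a fixed function of her posterior.

It suffices to make the verifiable attributes and posteriors have the same joint law in the two environments. Under a belief-based profile, $\hat\theta$ then has the same law in both. Since $\|\hat\theta\|^2+\|\hat\theta-v\|^2\ge1/2$, one of the two errors is at least $1/4$.

For part 2, choose a unit vector $v$ with $Vv=0$. Then $\mathbb E\|A_iv\|^2=0$, so $x_ix_i^\top v=g(s_i)$ almost surely, for some function $g$ with $\|g\|\le1$. In the first environment, let $\theta^*=v$ and let the priors be uniform. In the second, let $\theta^*=0$ and $f_i(\theta)\propto\exp(g(s_i)^\top\theta)$. In both,
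$$\varphi_i(\theta)=g(s_i)^\top\theta+z_ix_i^\top\theta-\tfrac12(x_i^\top\theta)^2+\text{const},$$
as required. These priors depend only on $s_i$, and they satisfy Assumptions 3 and 3′ for suitable constants.

For part 3, let each prior be the uniform distribution updated on one independent, fictitious observation from the linear model. In the first environment, the real observation has parameter $v$ and the fictitious one has parameter $0$. In the second, these roles are exchanged. The posterior is symmetric in the two observations, so its law is the same in both environments, and nothing is verifiable. The priors are independent of $x_i$ and satisfy Assumption 3 for a suitable $K$.

**The last assertion.** Suppose that contexts are empty and $Vv=0$ with $v\ne0$. Then $x_ix_i^\top v$ almost surely equals the constant vector $\mathbb E[x_ix_i^\top]v$, which is nonzero. So $x_i$ lies on a fixed line, and $\mathbb Ex_ix_i^\top\succ0$ forces $d=1$. It follows that $x_i^2$ is constant. Conversely, if $d=1$ and $x_i^2$ is constant, then $A_i=0$. ∎
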